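\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Hor}{\mathbf{Hor}}
\newcommand{\Ver}{\mathbf{Ver}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\hpr}{\mathtt{H}\Phi}
\newcommand{\vpr}{\mathtt{V}\Phi}
\newcommand{\defin}[1]{\textbf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
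\theoremstyle{remark}
\newtheorem{example}[prop]{Example}

\title[Dilogarithm identities from a character sum]
{Quantum dilogarithm identities for A-type square products from a character sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 05A30}
\keywords{Quantum dilogarithm, quiver with potential, finite field, character sum}

\begin{document}

\begin{abstract}
Keller attached a quantum dilogarithm identity to each pair of Dynkin diagrams.
For pairs of type A, Allman and Rim\'anyi made the identity explicit and proved
it with a spectral sequence in equivariant rapid decay cohomology. We give a
short elementary proof. We sum an additive character of the superpotential over
all representations of the square product over a prime field. Putting the
horizontal maps in normal form identifies the sum with a coefficient of one side
of the identity, and the vertical maps give the other side. The only theorem we
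quote is the decomposition of type A representations into intervals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cP_m=\prod_{k=1}^m(1-q^k)^{-1}$. Sort the $\gamma_2\times\gamma_1$
matrices over a field with $p$ elements by their rank $c$, and put $q=1/p$.
After common factors are cancelled, the count reads
\[
\cP_{\gamma_1}\cP_{\gamma_2}
=\sum_{a+c=\gamma_1,\ b+c=\gamma_2}q^{ab}\,\cP_a\cP_b\cP_c .
\]
This is the coefficient form of the pentagon identity
$\E(y_1)\E(y_2)=\E(y_2)\E(y_{12})\E(y_1)$ for the quantum dilogarithm $\E$.
Counting over finite fields also proves Reineke's extension of the pentagon
identity to Dynkin quivers \cite{Rei10}; see \cite[Section~2]{Kel11}.

Keller \cite{Kel11,Kel13} found further identities, indexed by pairs of Dynkin
diagrams. The first new one belongs to the oriented square
\[
S=A_2\square A_2:\qquad
\begin{array}{ccc}
1&\longleftarrow&2\\
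\downarrow&&\uparrow\\
3&\longrightarrow&4
\end{array}
\]
and states that
\begin{equation}\label{eqn:S}
\E(y_2)\E(y_3)\E(y_{12})\E(y_{34})\E(y_1)\E(y_4)
=\E(y_1)\E(y_4)\E(y_{13})\E(y_{24})\E(y_2)\E(y_3).
\end{equation}
It too comes from counting matrices, provided that each quadruple of matrices is
weighted by a character of the trace of their product around the square. One
may sort the quadruples by the ranks of the two horizontal matrices, or by the
ranks of the two vertical ones. These two choices give the two sides of
\eqref{eqn:S}. We use this count to prove the main theorem of Allman and
Rim\'anyi \cite{AR18}.

\begin{thm*}[see Theorem \ref{thm:main}]
For all $n,n'\geq1$, in the completed quantum algebra of $A_n\square A_{n'}$,
\[
\prod^{\rightarrow}_{\phi\in\hpr}\E(y_\phi)
=\prod^{\rightarrow}_{\psi\in\vpr}\E(y_\psi).
\]
Here $\hpr$ and $\vpr$ are the positive roots of the rows and of the columns,
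each taken in any admissible order.
\end{thm*}

The proof rests on one observation. When the left-hand side is expanded, each
pair of roots $\alpha\prec\beta$ contributes a power of $q^{\chi(\beta,\alpha)}$,
where $\chi$ is the Euler form. The count produces the same factor, pair by
pair. For roots in the same row it comes from an automorphism group, and the
exponent is the larger of $\chi(\alpha,\beta)$ and $\chi(\beta,\alpha)$. For
roots in different rows it comes from a character sum, and the exponent is the
smaller of the two. An order is admissible exactly when it selects
$\chi(\beta,\alpha)$ in both cases.

Let us compare this with the earlier proofs. Keller's argument uses cluster
categories. The identity can also be obtained from general theorems on periodic
mutation sequences \cite{KN11,Nak24}, which depend on results such as the sign
coherence of $c$-vectors. The proof in \cite{AR18} needs equivariant homotopies
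of strata, a spectral sequence in rapid decay cohomology, and a comparison of
codimensions and degree shifts with reorderings in the quantum algebra.
Rim\'anyi \cite{Rim26} recently gave three combinatorial and algebraic proofs of
the single identity \eqref{eqn:S}. The proof below covers all $n$ and $n'$. It
uses no topology, mutation, or Hall algebra, and it does not assume the pentagon
identity. Its one outside ingredient is Theorem \ref{thm:gabriel}, the classical
normal form for type A quivers, which \cite{AR18} also uses.

\subsection*{Organization of the paper}
Sections \ref{s:prelim} and \ref{s:order} contain the definitions. In
Section~\ref{s:main} we state the theorem and expand its two sides.
Section~\ref{s:strata} computes the contribution of one stratum to the count,
and Section~\ref{s:proof} adds up the contributions.

\subsection*{Acknowledgements}
The plan of comparing the horizontal and vertical stratifications is taken from
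\cite{AR18}, where it is credited to ideas of Kontsevich and Soibelman
\cite{KS11}. Our character sum is the finite field analogue of their rapid decay
cohomology, and the quadratic form in Proposition \ref{prop:sum} has a Hermitian
counterpart in \cite[Section~8.2]{AR18}. Weighting a representation by
$1/|\Aut|$ and specializing $q$ is Reineke's method; see \cite{Mil26} for a
recent use. The additional weight by a character of the potential appears in the
last section of Mozgovoy's paper \cite{Moz11}, and Fei \cite{Fei19} studies
mutations through related counts. What we add is the direct evaluation of this
sum for square products, and its termwise match with the dilogarithm products.

\section{Quiver preliminaries}\label{s:prelim}

\subsection{The square product}\label{ss:square}
The quiver $Q=A_n\square A_{n'}$ has vertices $(i,j)$ with $1\le i\le n$ and
$1\le j\le n'$, where $i$ is the row and $j$ the column. Let
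$\sigma(i,j)=\pm(-1)^{i+j}$ be either checkerboard coloring. Neighbors in a row
are joined by a \defin{horizontal arrow} pointing to the vertex with
$\sigma=+1$. Neighbors in a column are joined by a \defin{vertical arrow}
pointing to the vertex with $\sigma=-1$. Each unit square is then an oriented
cycle.

The convention of \cite{AR18} is $\sigma(1,1)=+1$. We allow both colorings so
that rows and columns play the same role: transposing the grid and negating
$\sigma$ gives an isomorphic quiver of the same kind, with rows and columns
exchanged.

For dimension vectors $\alpha,\beta\in\N^{Q_0}$, where $Q_0$ is the vertex set,
put
\[
\chi(\alpha,\beta)=\sum_{v}\alpha(v)\beta(v)-\sum_{u\to v}\alpha(u)\beta(v),
\qquad
\lambda(\alpha,\beta)=\chi(\beta,\alpha)-\chi(\alpha,\beta).
\]
A \defin{horizontal root} is a nonempty interval of vertices in one row, and a
\defin{vertical root} is a nonempty interval in one column. They form the sets
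$\hpr$ and $\vpr$. We identify a root with its indicator vector. Thus
$\chi(\beta,\beta)=1$ for every root. An arrow goes \emph{from $\alpha$ to
$\beta$} if its tail lies in $\alpha$ and its head in $\beta$. For roots,
$\lambda(\alpha,\beta)$ is the number of arrows from $\alpha$ to $\beta$ minus
the number from $\beta$ to $\alpha$.

\subsection{The quantum algebra and the dilogarithm series}
The \defin{completed quantum algebra} $\hat\A_Q$ consists of the formal sums
$\sum_{\gamma\in\N^{Q_0}}c_\gamma y_\gamma$ with $c_\gamma\in\Q(q^{1/2})$,
multiplied by the rule
\begin{equation}\label{eqn:y}
y_\alpha y_\beta=-q^{\lambda(\alpha,\beta)/2}\,y_{\alpha+\beta}.
\end{equation}
Its unit is $-y_0$. The \defin{quantum dilogarithm series} is
\[
\E(z)=\sum_{m\ge0}(-z)^m q^{m^2/2}\,\cP_m .
\]
We abbreviate $g_m(q)=q^{m^2}\cP_m$. For a prime $p$ we have
$|\GL_m(\F_p)|=\prod_{k=0}^{m-1}(p^m-p^k)$, so
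\begin{equation}\label{eqn:g}
g_m(1/p)=1/|\GL_m(\F_p)|.
\end{equation}

\subsection{Representations over a prime field}
Fix a prime $p$ and a dimension vector $\gamma$. Let
\[
\Rep_\gamma=\bigoplus_{u\to v}\Hom\bigl(\F_p^{\gamma(u)},\F_p^{\gamma(v)}\bigr)
=\Hor_\gamma\oplus\Ver_\gamma ,
\]
where the two summands collect the horizontal and the vertical arrows. The group
$\G_\gamma=\prod_v\GL_{\gamma(v)}(\F_p)$ acts by change of basis and preserves
both summands. The \defin{superpotential trace}
$W\colon\Rep_\gamma\to\F_p$ is the sum, over all unit squares, of the trace of
the composite of the four maps around the square. It is $\G_\gamma$-invariant.

\subsection{Type A orbits}
A point of $\Hor_\gamma$ is a representation of the disjoint union of the rows
of $Q$, and each row is a quiver of type A. For $\beta\in\hpr$, the
\defin{interval representation} $M_\beta$ has $\F_p$ at the vertices of $\beta$,
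zero elsewhere, and identity maps on the arrows inside $\beta$. We quote the
following theorem of Gabriel \cite{Gab72}; a short proof is in \cite{Rin13}. The
uniqueness statement is the Krull--Schmidt theorem.

\begin{thm}\label{thm:gabriel}
Over any field, a finite-dimensional representation of a type A quiver, with any
orientation, is isomorphic to a direct sum of interval representations. The
multiplicities of the summands are uniquely determined.
\end{thm}

For a family $\bm=(m_\beta)_{\beta\in\hpr}$ of non-negative integers, write
$\bm\vdash\gamma$ if $\sum m_\beta\beta=\gamma$. By the theorem, the
$\G_\gamma$-orbits in $\Hor_\gamma$ are indexed by these finitely many families.
The orbit indexed by $\bm$ contains
\[
M_\bm=\bigoplus_{\beta\in\hpr}M_\beta^{\oplus m_\beta},
\]
whose stabilizer is $\Aut(M_\bm)$. The product of this orbit with $\Ver_\gamma$
is a \defin{horizontal stratum} of $\Rep_\gamma$.

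\section{Ordering of roots}\label{s:order}

\subsection{Admissible orders}
The following are the orders of \cite[Section~5.2]{AR18}.

\begin{defn}\label{defn:order}
A total order $\prec$ on $\hpr$ is \defin{admissible} if $\alpha\prec\beta$
implies
\begin{align*}
\lambda(\alpha,\beta)&\ge0\quad\text{when $\alpha$ and $\beta$ lie in the same row,}\\
\lambda(\alpha,\beta)&\le0\quad\text{when $\alpha$ and $\beta$ lie in different rows.}
\end{align*}
Admissible orders on $\vpr$ are defined in the same way, with columns in place
of rows.
\end{defn}

\subsection{Existence of admissible orders}
This subsection shows that the theorem is not vacuous. It is not used in the
proof. For a root $\alpha$ in row $i$ occupying columns $s,\dots,t$, put
\[
\ell(\alpha)=\sigma(i,s)\,s,\qquad r(\alpha)=\sigma(i,t)\,(n'+1-t).
\]

\begin{prop}
Any listing of $\hpr$ along which $\ell+r$ weakly increases is admissible. By
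transposition, $\vpr$ also has an admissible order.
\end{prop}

\begin{proof}
Let $\alpha$ be as above, and let $\beta$ occupy columns $s',\dots,t'$ of its
row. Put $A=\sgn(\ell(\alpha)-\ell(\beta))$ and $B=\sgn(r(\alpha)-r(\beta))$. If
$\alpha$ is listed before $\beta$, then $A+B\le0$. We may assume that some arrow
joins the two roots, since otherwise $\lambda(\alpha,\beta)=0$. There are three
cases.

Suppose the roots lie in adjacent rows and share the columns $u,\dots,w$. The
arrow in column $j$ contributes $\sigma(i,j)$ to $\lambda(\alpha,\beta)$, and
these signs alternate. The two rows have opposite colorings, so $A=\sigma(i,u)$
and $B=\sigma(i,w)$. Hence $\lambda(\alpha,\beta)=(A+B)/2$.

Suppose they lie in the same row and intersect. Arrows inside $\alpha\cap\beta$
contribute zero. If $s\ne s'$, the arrow just to the left of $\alpha\cap\beta$
contributes $-A$; if $s=s'$, there is no contribution and $A=0$. The right end
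likewise contributes $-B$. Hence $\lambda(\alpha,\beta)=-(A+B)$.

Suppose they lie in the same row and are disjoint. If $s=t'+1$, then
$A=B=\sigma(i,s)$ and $\lambda(\alpha,\beta)=-\sigma(i,s)=-(A+B)/2$. By
antisymmetry, $\lambda(\alpha,\beta)=-(A+B)/2$ also holds if $s'=t+1$.

In each case $\lambda(\alpha,\beta)$ has the required sign.
\end{proof}

For the quiver $S$, the roots $2,3,12,34,1,4$ have $\ell+r=-3,-3,0,0,3,3$. This
gives the order on the left of \eqref{eqn:S}.

\section{The main theorem}\label{s:main}

\begin{thm}[{\cite[Theorem~6.1]{AR18}}]\label{thm:main}
Let $\phi_1\prec\dots\prec\phi_a$ and $\psi_1\prec\dots\prec\psi_b$ be
admissible orders on $\hpr$ and $\vpr$. Then, in $\hat\A_Q$,
\begin{equation}\label{eqn:main}
\E(y_{\phi_1})\cdots\E(y_{\phi_a})=\E(y_{\psi_1})\cdots\E(y_{\psi_b}).
\end{equation}
\end{thm}

Fix these orders. We expand both sides in the rescaled basis
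$e_\gamma=-q^{-\chi(\gamma,\gamma)/2}\,y_\gamma$.

\begin{lem}\label{lem:coeff}
The coefficient of $e_\gamma$ on the left of \eqref{eqn:main} is the rational
function
\begin{equation}\label{eqn:H}
H_\gamma(q)=\sum_{\bm\vdash\gamma}\ \prod_{\beta\in\hpr}g_{m_\beta}(q)
\prod_{\alpha\prec\beta}q^{\chi(\beta,\alpha)\,m_\alpha m_\beta}.
\end{equation}
The coefficient $V_\gamma(q)$ on the right is given by the same formula with
vertical roots.
\end{lem}

\begin{proof}
Rule \eqref{eqn:y} becomes
$e_\alpha e_\beta=q^{\chi(\beta,\alpha)}e_{\alpha+\beta}$. For a root $\beta$ we
have $(-y_\beta)^m=-y_{m\beta}=q^{m^2/2}e_{m\beta}$, so
$\E(y_\beta)=\sum_m g_m(q)\,e_{m\beta}$. Multiplying these series in order gives
\eqref{eqn:H}.
\end{proof}

\section{Counting on a horizontal stratum}\label{s:strata}

\subsection{Roots in the same row}

\begin{lem}\label{lem:hom}
We have $\End(M_\beta)=\F_p$. If $\alpha\prec\beta$ lie in the same row, then
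\[
\Hom(M_\alpha,M_\beta)=0,\qquad \dim\Hom(M_\beta,M_\alpha)=\chi(\beta,\alpha).
\]
\end{lem}

\begin{proof}
Let $K=\alpha\cap\beta$. A morphism $M_\alpha\to M_\beta$ is a family of scalars
$f_v$, zero outside $K$, with $f_u=f_v$ for every arrow $u\to v$ from $\alpha$
to $\beta$. The arrows inside $K$ say that $f$ is constant on $K$. Taking
$\alpha=\beta$ proves the first claim.

Now let $\alpha\prec\beta$, so that $\chi(\beta,\alpha)\ge\chi(\alpha,\beta)$.
If $K$ is empty, both $\Hom$ spaces vanish. At most one arrow joins the two
roots, so the larger of the two values of $\chi$ is zero, as required.

If $K$ is not empty, it contains $|K|-1$ arrows. The other arrows between the
two roots join an end of $K$ to $(\alpha\cup\beta)\setminus K$, and there are
one or two of them. Each goes from $\alpha$ to $\beta$ or from $\beta$ to
$\alpha$, but not both. Say there are $c$ of the first kind and $c'$ of the
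second. Then
\[
\chi(\alpha,\beta)=1-c,\qquad \chi(\beta,\alpha)=1-c'.
\]
Thus $c\ge c'$, and $1\le c+c'\le2$ gives $c\ge1$ and $c'\le1$. An arrow of the
first kind forces the constant $f$ to be zero, so $\Hom(M_\alpha,M_\beta)=0$. In
the same way, $\Hom(M_\beta,M_\alpha)$ is zero if $c'=1$ and one-dimensional if
$c'=0$.
\end{proof}

\begin{prop}\label{prop:aut}
For every $\bm\vdash\gamma$,
\[
|\Aut(M_\bm)|=\prod_{\beta\in\hpr}|\GL_{m_\beta}(\F_p)|
\prod_{\substack{\alpha\prec\beta\\ \text{same row}}}
p^{\chi(\beta,\alpha)\,m_\alpha m_\beta}.
\]
\end{prop}

\begin{proof}
There are no nonzero morphisms between different rows. By Lemma \ref{lem:hom},
an endomorphism of $M_\bm$ is therefore block triangular with respect to
$\prec$, and its diagonal blocks are $m_\beta\times m_\beta$ matrices over
$\F_p$. It is invertible exactly when these blocks are. For $\alpha\prec\beta$
in the same row, the block
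$M_\beta^{\oplus m_\beta}\to M_\alpha^{\oplus m_\alpha}$ is an arbitrary element
of a space of dimension $\chi(\beta,\alpha)\,m_\alpha m_\beta$.
\end{proof}

\subsection{Roots in different rows}
Let $\zeta$ be a primitive complex $p$-th root of unity. For $h\in\Hor_\gamma$,
put
\[
T(h)=\sum_{x\in\Ver_\gamma}\zeta^{W(h,x)}.
\]
Since $W$ is invariant and $\G_\gamma$ permutes $\Ver_\gamma$, the function $T$
is constant on orbits.

\begin{prop}\label{prop:sum}
For every $\bm\vdash\gamma$,
\[
T(M_\bm)=\prod_{\substack{\alpha\prec\beta\\ \text{different rows}}}
p^{-\chi(\beta,\alpha)\,m_\alpha m_\beta}.
\]
\end{prop}

\begin{proof}
Call the interval summands of $M_\bm$ \emph{laces}. The space at each vertex has
a basis indexed by the laces through that vertex. A horizontal map sends the
basis vector of a lace to the basis vector of the same lace, or to zero if the
lace stops. The vertical maps have one matrix entry for each pair of laces in
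different rows and each arrow joining their supports. For a given pair these
arrows lie in consecutive columns. Denote their entries, from left to right, by
$x_1,\dots,x_k$, where $k=0$ is allowed.

The trace around a unit square is a sum of products of four matrix entries, one
product for each choice of basis vectors at the four corners. A product vanishes
unless the two upper vectors belong to one lace and the two lower vectors belong
to one lace. In that case it equals $x_jx_{j+1}$, the product of the two
vertical entries for this pair of laces. Hence $W(M_\bm,x)$ is the sum, over all
pairs of laces in different rows, of the forms $x_1x_2+\dots+x_{k-1}x_k$.
Different pairs use disjoint variables. So $T(M_\bm)$ is the product, over these
pairs, of the sums
\[
\Sigma_k=\sum_{x\in\F_p^k}\zeta^{x_1x_2+\dots+x_{k-1}x_k}.
\]
We have $\Sigma_0=1$ and $\Sigma_1=p$. For $k\ge2$, the sum over $x_1$ is $p$ if
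$x_2=0$ and is zero otherwise, so $\Sigma_k=p\,\Sigma_{k-2}$. Therefore
$\Sigma_k=p^{\lceil k/2\rceil}$.

Let the two laces have supports $\alpha\prec\beta$. The $k$ arrows joining them
alternate in direction. Since $\lambda(\alpha,\beta)\le0$, at least half of them
go from $\beta$ to $\alpha$, and so exactly $\lceil k/2\rceil$ do. The supports
are disjoint, so this number is $-\chi(\beta,\alpha)$. Finally, there are
$m_\alpha m_\beta$ pairs of laces with these supports.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\gamma$. For a prime $p$, define
\begin{equation}\label{eqn:Z}
Z_\gamma(p)=\frac1{|\G_\gamma|}\sum_{X\in\Rep_\gamma}\zeta^{W(X)}
=\frac1{|\G_\gamma|}\sum_{h\in\Hor_\gamma}T(h).
\end{equation}
The orbit of $M_\bm$ has $|\G_\gamma|/|\Aut(M_\bm)|$ elements. Propositions
\ref{prop:aut} and \ref{prop:sum}, together with \eqref{eqn:g}, give
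\[
Z_\gamma(p)=\sum_{\bm\vdash\gamma}\frac{T(M_\bm)}{|\Aut(M_\bm)|}
=\sum_{\bm\vdash\gamma}\ \prod_{\beta\in\hpr}g_{m_\beta}(1/p)
\prod_{\alpha\prec\beta}p^{-\chi(\beta,\alpha)\,m_\alpha m_\beta}
=H_\gamma(1/p).
\]
The transposition of Section \ref{ss:square} preserves $\chi$, $\Rep_\gamma$,
$\G_\gamma$ and $W$, and exchanges rows with columns. The same computation
therefore gives $Z_\gamma(p)=V_\gamma(1/p)$. The rational functions $H_\gamma$
and $V_\gamma$ agree at $1/p$ for every prime $p$, so they are equal. By Lemma
\ref{lem:coeff}, this is \eqref{eqn:main}.
\end{proof}

\begin{example}
Take the quiver $S$ with $\gamma=(2,2,1,1)$. Here \eqref{eqn:Z} can also be
evaluated directly. The other three arrows besides $2\to1$ carry a row vector, a
scalar and a column vector. Summing over the $2\times2$ matrix on $2\to1$ gives
$p^4$ if one of these three is zero, and gives zero otherwise. Thus
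$|\G_\gamma|\,Z_\gamma(p)=p^4\bigl(p^5-(p-1)(p^2-1)^2\bigr)$, and
\begin{align*}
H_\gamma(q)=V_\gamma(q)&=q\,\bigl(1-(1-q)(1-q^2)^2\bigr)\,\cP_1^2\cP_2^2\\
&=q\,(q+6q^2+18q^3+43q^4+87q^5+160q^6+\cdots).
\end{align*}
The prefactor is $q^{\chi(\gamma,\gamma)}$. The coefficients in parentheses are
the Betti numbers found for this dimension vector in \cite[Section~11]{AR18}.
\end{example}

\begin{thebibliography}{Moz11}

\bibitem[AR18]{AR18}
J.~Allman and R.~Rim\'anyi, \emph{Quantum dilogarithm identities for the square
product of A-type Dynkin quivers}, Math. Res. Lett. \textbf{25} (2018);
arXiv:1702.04766.

\bibitem[Fei19]{Fei19}
J.~Fei, \emph{Counting using Hall algebras III: Quivers with potentials},
Pacific J. Math. \textbf{300} (2019), no.~2, 347--373.

\bibitem[Gab72]{Gab72}
P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6}
(1972), 71--103.

\bibitem[Kel11]{Kel11}
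B.~Keller, \emph{On cluster theory and quantum dilogarithm identities},
Representations of algebras and related topics, Eur. Math. Soc., Z\"urich, 2011,
pp.~85--116.

\bibitem[Kel13]{Kel13}
B.~Keller, \emph{Quiver mutation and combinatorial DT-invariants}, FPSAC 2013;
arXiv:1709.03143.

\bibitem[KN11]{KN11}
R.~M. Kashaev and T.~Nakanishi, \emph{Classical and quantum dilogarithm
identities}, SIGMA \textbf{7} (2011), 102.

\bibitem[KS11]{KS11}
M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential
Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number
Theory Phys. \textbf{5} (2011), no.~2, 231--352.

\bibitem[Mil26]{Mil26}
A.~Milas, \emph{Nahm sums and principal subspaces}, arXiv:2612.22160.

\bibitem[Moz11]{Moz11}
S.~Mozgovoy, \emph{On the motivic Donaldson--Thomas invariants of quivers with
potentials}, arXiv:1103.2902.

\bibitem[Nak24]{Nak24}
T.~Nakanishi, \emph{Cluster algebras and dilogarithm identities},
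arXiv:2407.06668.

\bibitem[Rei10]{Rei10}
M.~Reineke, \emph{Poisson automorphisms and quiver moduli}, J. Inst. Math.
Jussieu \textbf{9} (2010), no.~3, 653--667.

\bibitem[Rim26]{Rim26}
R.~Rim\'anyi, \emph{Combinatorial and algebraic proofs of Keller's
$A_2\square A_2$ $q$-dilogarithm identity}, arXiv:2608.05057.

\bibitem[Rin13]{Rin13}
C.~M. Ringel, \emph{The representations of quivers of type $A_n$. A fast
approach}, arXiv:1304.5720.

\end{thebibliography}

\end{document}
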